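\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs for $\Theta$-phase retrieval]{Short proofs for phase retrieval under unimodular constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ be a subset of the unit circle. A system in a Hilbert space does $\Theta$-phase retrieval if two vectors whose coefficients agree up to factors from $\Theta$ always agree up to a single such factor. For countable $\Theta$, Liehr and Szczepanski characterized this property by covers of the system. We prove their characterization in two short steps, without auxiliary lemmas and for sets $\Theta$ of any cardinality. We also give short proofs of the five other theorems in their paper. The sharp counterexamples for exponential systems are obtained from step functions, and the generic sufficiency of $2d$ vectors in $\C^d$ is obtained from a maximality argument that involves no combinatorics.
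\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be a complex Hilbert space of dimension at least two, with inner product linear in the first argument, and let $\G \subseteq H$. The coefficients $\langle f,g\rangle$, $g\in\G$, determine every $f\in H$ exactly when $\G$ is complete, that is, when $\G^\perp=\{0\}$. Suppose now that each coefficient is known only up to a factor from a non-empty subset $\Theta$ of the unit circle $\T$. The choice $\Theta=\T$ leads to phase retrieval and the choice $\Theta=\{1,-1\}$ to sign retrieval; see \cite{GKR} for a survey. The general problem was introduced by Liehr and Szczepanski \cite{LS}.

\begin{definition}
A pair $(f,h)\in H\times H$ is a \emph{$\Theta$-witness} for $\G$ if none of the vectors $f-\theta h$, $\theta\in\Theta$, is zero, and every $g\in\G$ is orthogonal to at least one of them. The system $\G$ \emph{fails $\Theta$-PR} if it has a $\Theta$-witness, and \emph{does $\Theta$-PR} otherwise.
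\end{definition}

This is the definition of \cite{LS}, since $f-\theta h\perp g$ means $\langle f,g\rangle=\theta\langle h,g\rangle$.

In real spaces, sign retrieval is equivalent to the \emph{complement property}: $\G$ is not the union of two incomplete sets. This is due to Balan, Casazza, and Edidin \cite{BCE} in finite dimensions, to Cahill, Casazza, and Daubechies \cite{CCD} in Hilbert spaces, and to Alaifari and Grohs \cite{AG} in Banach spaces. The central theorem of \cite{LS} extends the criterion to countable phase sets, and our main purpose is to simplify its proof. A \emph{cover} of $\G$ is a family of subsets of $\G$, possibly empty or overlapping, whose union is $\G$.

\begin{theorem}\label{thm:main}
Let $J$ be any index set containing $1$ and $2$, and let $\Theta=\{\theta_j\}_{j\in J}\subseteq\T$ with $\theta_1\neq\theta_2$. A system $\G\subseteq H$ fails $\Theta$-PR if and only if there are a cover $\{\G_j\}_{j\in J}$ of $\G$ and vectors $\{x_j\}_{j\in J}$ in $H$ such that
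\begin{enumerate}
\item $0\neq x_j\in\G_j^\perp$ for all $j\in J$,
\item $x_1$ and $x_2$ are linearly independent,
\item for all $j\in J\setminus\{1,2\}$,
$$
x_j=\frac{\theta_j-\theta_1}{\theta_2-\theta_1}\,x_2-\frac{\theta_j-\theta_2}{\theta_2-\theta_1}\,x_1 .
$$
\end{enumerate}
The equivalence remains true if condition (2) is omitted.
\end{theorem}

The case $J=\N$ is \cite[Theorem 1.3]{LS}; the $\theta_j$ need not be distinct. The proof given there starts from a lemma which produces a linearly independent witness, and which treats complete systems, the zero system, and other incomplete systems separately \cite[Lemma 2.3]{LS}. The two implications are then verified one at a time, and linear independence is carried between $(f,h)$ and $(x_1,x_2)$ in each of them.

We keep the substitution $x_j=f-\theta_jh$ of \cite{LS}, which for signs goes back to \cite{BCE}. The simplification comes from setting condition (2) aside. Conditions (1) and (3) alone are the definition of a witness in other coordinates, so both implications are obtained at once. Condition (2) is then arranged by changing $x_2$. Neither the lemma nor the transfer of independence is needed.

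Two special cases, \cite[Propositions 1.2 and 1.4]{LS}, follow without computation.

\begin{corollary}\label{cor:special}
If $|\Theta|=2$, then $\Theta$-PR is equivalent to the complement property. If $J=\N$ and $\theta_j=\omega^j$ with $\omega\in\T\setminus\{1\}$, then condition (3) may be replaced by the recurrence $x_j=(1+\omega)x_{j-1}-\omega x_{j-2}$, $j\geq3$.
\end{corollary}

The remaining theorems of \cite{LS} also admit short proofs. We begin with the exponential systems $E(\Lambda)=\{e^{2\pi i\lambda t}\}_{\lambda\in\Lambda}$ in $L^2[0,a]$, where $a>0$. The next two statements are \cite[Theorems 1.5 and 1.6]{LS}. For sign retrieval of bandlimited functions, the sampling threshold was found by Thakur \cite{Th}; see also \cite{ADGT}.

\begin{theorem}\label{thm:lattice}
Let $\alpha>0$ and let $\Theta$ be the group of $n$-th roots of unity. Then $E(\alpha\Z)$ does $\Theta$-PR in $L^2[0,a]$ precisely when its density $1/\alpha$ is at least $na$.
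\end{theorem}

\begin{theorem}\label{thm:line}
The sets $\Theta\subseteq\T$ for which $E(\R)$ does $\Theta$-PR in $L^2[0,a]$ are exactly the totally disconnected ones.
\end{theorem}

For sufficiency we follow the arguments of \cite{LS}, the first of which extends the squaring argument of \cite{Th}. The gain lies in the counterexamples. In Theorem \ref{thm:lattice}, an interval and one of its translates replace a recurrent family of Paley--Wiener functions. In Theorem \ref{thm:line}, two step functions replace the analysis of a rational function in \cite[Lemma 3.4]{LS} and the Paley--Wiener theorem. The second example conjugates one factor of a Fourier transform, which is the classical flipping idea \cite{Ak}. Multipliers close to $1$ are used in a similar way for the Gabor transform in \cite{ABW}.

Next comes the invariance statement \cite[Theorem 1.7]{LS}. We use the same change of witness as \cite{LS}, but a single identity removes the need for linear independence and for quotients of coefficients.

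\begin{theorem}\label{thm:moebius}
Let $M$ be a M\"obius transform with $M(\T)=\T$. Then $\G\subseteq H$ does $\Theta$-PR if and only if it does $M(\Theta)$-PR.
\end{theorem}

Finally, let $H=\C^d$ with $d\geq2$. The following results are \cite[Theorems 1.8 and 1.9, Corollary 1.10]{LS}.

\begin{theorem}\label{thm:failure}
A system of $m$ vectors in $\C^d$ fails $\Theta$-PR if $m\leq2d-2$ and $|\Theta|\geq2$, and also if $m=2d-1$ and $|\Theta|\geq3$.
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $m\geq2d$. The set of all $(g_1,\dots,g_m)\in\C^{d\times m}$ that do $\Theta$-PR contains a non-empty Zariski-open set if $\Theta$ is finite, and a dense $G_\delta$-set of full Lebesgue measure if $\Theta$ is countable.
\end{theorem}

\begin{corollary}\label{cor:minimal}
For countable $\Theta$, the least size of a system doing $\Theta$-PR in $\C^d$ is $d$ if $|\Theta|=1$, is $2d-1$ if $|\Theta|=2$, and is $2d$ otherwise.
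\end{corollary}

The proof of Theorem \ref{thm:generic} in \cite{LS} fixes a pattern of phases and splits into cases according to its multiplicities. It uses full-spark systems, a matching lemma, and an explicit determinant. Closely related rank statements occur in homomorphic sensing \cite{Ts,PT}. We start from the same linear equations as \cite{LS}, but one maximality argument handles all patterns.

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:char} opens with the proof of Theorem \ref{thm:main}, which uses nothing else in the paper, and continues with Corollary \ref{cor:special} and the exponential systems. Section \ref{sec:moebius} treats M\"obius invariance, and Section \ref{sec:finite} the finite-dimensional results. No result of the cited papers is used in the proofs.

\section{Characterization of $\Theta$-PR}\label{sec:char}

\subsection{Characterization for arbitrary $\Theta$}

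\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Failure is equivalent to (1) and (3).}
An affine map $z\mapsto f-zh$ from $\C$ to $H$ can take arbitrary values $x_1,x_2$ at $\theta_1,\theta_2$, and (3) is the linear interpolation formula for its value at $\theta_j$. So the families satisfying (3) are exactly those of the form
$$
x_j=f-\theta_jh,\qquad f,h\in H.
$$
Such a family satisfies (1) for some cover if and only if no $x_j$ is zero and every $g\in\G$ is orthogonal to some $x_j$. This is the definition of a $\Theta$-witness.

\textbf{Step 2: Condition (2) can be arranged.}
Suppose that (1) and (3) hold and (2) does not. Then every $x_j$ is a non-zero multiple of $x_1$, so $x_1\perp\G$. Keep $x_1$, replace $x_2$ by any vector independent of $x_1$, and define the other $x_j$ by (3). They are non-zero because the two coefficients in (3) add up to $1$. All three conditions now hold with $\G_1=\G$ and $\G_j=\varnothing$ for $j\neq1$.
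\end{proof}

\subsection{Two phases and cyclic $\Theta$}

\begin{proof}[Proof of Corollary \ref{cor:special}]
For $J=\{1,2\}$, condition (3) is void, and (1) can be met exactly when $\G$ is a union of two incomplete sets. For $\theta_j=\omega^j$, the sequences $f-\omega^jh$ satisfy the recurrence, whose characteristic roots are $1$ and $\omega$. Their first two terms are arbitrary, so they are all of its solutions. By Step 1 above, they are also the solutions of (3).
\end{proof}

\subsection{Exponential systems}

We extend $f\in L^2[0,a]$ by zero to $\R$. Its coefficients with respect to $E(\R)$ are the values of
$$
\hat f(\lambda)=\int_\R f(t)e^{-2\pi i\lambda t}\,dt .
$$
This function is entire, and it vanishes identically only if $f=0$. Translating $f$ to the right by $b$ multiplies $\hat f(\lambda)$ by $e^{-2\pi ib\lambda}$.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
\textbf{Necessity.}
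If $1/\alpha<na$, then $b=1/(n\alpha)$ is less than $a$. The functions $h=\one_{[0,a-b]}$ and $f=\one_{[b,a]}$ are not proportional, and $f$ is the translate of $h$ by $b$. Hence
$$
\hat f(\alpha k)=e^{-2\pi ik/n}\,\hat h(\alpha k),\qquad k\in\Z,
$$
so $(f,h)$ is a $\Theta$-witness.

\textbf{Sufficiency.}
Let $1/\alpha\geq na$, and suppose that at each point of $\alpha\Z$ one of the functions $\hat f-\theta\hat h$, $\theta\in\Theta$, vanishes. The convolution $p$ of the $n$ functions $f-\theta h$ is integrable and supported in $[0,na]\subseteq[0,1/\alpha]$. Its transform $\hat p=\prod_{\theta\in\Theta}(\hat f-\theta\hat h)$ vanishes on $\alpha\Z$. Thus all Fourier coefficients of $p$ on $[0,1/\alpha]$ are zero, and $p=0$. One of the entire factors of $\hat p$ must then vanish identically, which gives $f=\theta h$ for some $\theta\in\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
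\textbf{Necessity.}
If $\Theta$ is not totally disconnected, it contains a non-trivial arc, say with midpoint $\theta_0$. Put $b=a/3$ and $u=\one_{[b,2b]}$. For $0<\varepsilon<1$, consider the non-proportional functions
$$
f=\theta_0\bigl(u+\varepsilon\one_{[0,b]}\bigr),\qquad h=u+\varepsilon\one_{[2b,3b]}.
$$
With $w(\lambda)=1+\varepsilon e^{2\pi ib\lambda}$, we have $\hat f=\theta_0w\hat u$ and $\hat h=\overline w\hat u$ on $\R$. Hence $\hat f=\theta_0(w/\overline w)\hat h$. The factor $w/\overline w$ is unimodular and within $2\varepsilon/(1-\varepsilon)$ of $1$. So for small $\varepsilon$, all values of $\theta_0w/\overline w$ lie in $\Theta$, and $(f,h)$ is a $\Theta$-witness.

\textbf{Sufficiency.}
Let $\Theta$ be totally disconnected, and suppose that $\hat f(\lambda)\in\Theta\,\hat h(\lambda)$ for all $\lambda\in\R$. If $h=0$, then $f=0$. Otherwise, choose an open interval on which $\hat h$ has no zeros. There $\hat f/\hat h$ is continuous with values in $\Theta$, hence equal to a constant $\theta\in\Theta$. The identity theorem gives $f=\theta h$.
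\end{proof}

\section{M\"obius invariance}\label{sec:moebius}

\begin{proof}[Proof of Theorem \ref{thm:moebius}]
Write $M(z)=(az+b)/(cz+d)$ with $ad-bc\neq0$. For $\theta\in\T$ we have $c\theta+d\neq0$, and
$$
(af+bh)-M(\theta)(cf+dh)=\frac{ad-bc}{c\theta+d}\,(f-\theta h).
$$
Multiplication by a non-zero scalar affects neither non-vanishing nor orthogonality. So if $(f,h)$ is a $\Theta$-witness for $\G$, then $(af+bh,cf+dh)$ is an $M(\Theta)$-witness. For the converse, apply this to $M^{-1}$.
\end{proof}

\section{$\Theta$-PR in $\C^d$}\label{sec:finite}

\subsection{Failure of $\Theta$-PR}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Fix distinct $\theta_1,\theta_2\in\Theta$. A system of at most $2d-2$ vectors is a union of two incomplete sets. By Theorem \ref{thm:main} with $J=\{1,2\}$, there are linearly independent $x_1,x_2$ such that each vector of the system is orthogonal to one of them. Define $f,h$ by $f-\theta_jh=x_j$, $j=1,2$. Then $f,h$ are linearly independent, so they form a $\Theta$-witness.

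Now add one more vector $g$, and let $\theta_3\in\Theta\setminus\{\theta_1,\theta_2\}$. If $g$ is orthogonal to $x_1$ or $x_2$, the same witness works. Otherwise, before defining $f$ and $h$, rescale $x_1,x_2$ so that $\langle x_j,g\rangle=\theta_3-\theta_j$ for $j=1,2$. The affine functions $\langle f-zh,g\rangle$ and $\theta_3-z$ then agree at two points, hence everywhere. In particular, $f-\theta_3h\perp g$.
\end{proof}

\subsection{Generic $\Theta$-PR}

For $g\in\C^d$ and $\theta\in\T$, let $\rho(g,\theta)=(g^T,-\overline\theta g^T)$. This is a row of length $2d$ whose entries are linear in $g$, and
$$
\rho(g,\theta)\,v=\langle g,f-\theta h\rangle,\qquad\text{where } v=\begin{pmatrix}\overline f\\ \overline h\end{pmatrix}.
$$

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix $\tau=(\tau_1,\dots,\tau_m)\in\Theta^m$. Let $r\leq m$ be the largest integer such that the rows
\begin{equation}\label{eq:rows}
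\rho(g_1,\tau_1),\ \dots,\ \rho(g_r,\tau_r)
\end{equation}
are linearly independent for some choice of $g_1,\dots,g_r$. Then $1\leq r\leq2d$, and some $r\times r$ minor $p_\tau$ of these rows is a non-zero polynomial on $\C^{d\times m}$.

Suppose that $p_\tau(g_1,\dots,g_m)\neq0$ and that $f-\tau_jh\perp g_j$ for all $j$. The rows \eqref{eq:rows} are then independent and annihilate $v$. If $r=2d$, this gives $f=h=0$. If $r<2d$, then $r+1\leq m$, and maximality of $r$ forces $\rho(g,\tau_{r+1})$ to lie in their span for \emph{every} $g\in\C^d$. Thus $f-\tau_{r+1}h$ is orthogonal to all of $\C^d$, that is, $f=\tau_{r+1}h$. In neither case is $(f,h)$ a $\Theta$-witness.

Consequently, every system in $\bigcap_{\tau\in\Theta^m}\{p_\tau\neq0\}$ does $\Theta$-PR. If $\Theta$ is finite, this is the non-empty Zariski-open set $\{\prod_\tau p_\tau\neq0\}$. If $\Theta$ is countable, it is a countable intersection of open sets with null complements. It is therefore a $G_\delta$-set of full measure, and in particular dense.
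\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
For $|\Theta|=1$, doing $\Theta$-PR means $\G^\perp=\{0\}$. In the other cases, Theorem \ref{thm:failure} gives the lower bounds. For $|\Theta|=2$, any $d$ of the vectors $(1,k,\dots,k^{d-1})$, $1\leq k\leq2d-1$, form a basis, so these vectors have the complement property and Corollary \ref{cor:special} applies. For $|\Theta|\geq3$, use Theorem \ref{thm:generic} with $m=2d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak}
E.~J. Akutowicz, \emph{On the determination of the phase of a Fourier integral, I}, Trans. Amer. Math. Soc. \textbf{83} (1956), 179--192.

\bibitem{ABW}
R.~Alaifari, F.~Bartolucci, and M.~Wellershoff, \emph{Uncovering the limits of uniqueness in sampled Gabor phase retrieval: A dense set of counterexamples in $L^2(\R)$}, arXiv:2307.03940.

\bibitem{ADGT}
R.~Alaifari, I.~Daubechies, P.~Grohs, and G.~Thakur, \emph{Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames}, J. Fourier Anal. Appl. \textbf{23} (2017), 1480--1494.

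\bibitem{AG}
R.~Alaifari and P.~Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. \textbf{49} (2017), 1895--1911.

\bibitem{BCE}
R.~Balan, P.~Casazza, and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356.

\bibitem{CCD}
J.~Cahill, P.~G. Casazza, and I.~Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{3} (2016), 63--76.

\bibitem{GKR}
P.~Grohs, S.~Koppensteiner, and M.~Rathmair, \emph{Phase retrieval: uniqueness and stability}, SIAM Rev. \textbf{62} (2020), 301--350.

\bibitem{LS}
L.~Liehr and T.~Szczepanski, \emph{Nonlinear determination and phase retrieval under unimodular constraints}, arXiv:2601.00403.

\bibitem{PT}
L.~Peng and M.~C. Tsakiris, \emph{Homomorphic sensing of subspace arrangements}, arXiv:2006.05158.

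\bibitem{Th}
G.~Thakur, \emph{Reconstruction of bandlimited functions from unsigned samples}, J. Fourier Anal. Appl. \textbf{17} (2011), 720--732.

\bibitem{Ts}
M.~C. Tsakiris, \emph{Determinantal conditions for homomorphic sensing}, arXiv:1812.07966.

\end{thebibliography}

\end{document}
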